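\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\hY}{\hat{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Lipschitz stability for the HS equation]{A short proof of Lipschitz stability for the Hunter--Saxton equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grunert and Tandy constructed a metric in which the distance between two $\alpha$-dissipative solutions of the Hunter--Saxton equation, with $\alpha\in[0,1]$ constant, grows at most by the factor $e^{3t/2}$. We give a short proof of their theorem, for the same metric, and improve the factor to $(1+t/2)^3$.
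\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the dependence on the initial data of $\alpha$-dissipative solutions of the Hunter--Saxton equation
\begin{equation}\label{HS}\tag{HS}
 u_t+uu_x=\frac14\Big(\int_{-\infty}^x u_x^2\,dz-\int_x^{\infty}u_x^2\,dz\Big),
\end{equation}
which arose in the theory of nematic liquid crystals \cite{HS}.

The slope of a solution can reach $-\infty$ in finite time. At such a wave breaking, part of the energy $u_x^2\,dx$ may collect on a null set, so the state is described by $u$ together with an energy measure $\mu$. An $\alpha$-dissipative solution discards the fraction $\alpha$ of the collected energy. The case $\alpha=1$ gives the dissipative solutions of \cite{BC}, and $\alpha=0$ gives the conservative solutions of \cite{BHR}. Intermediate values were introduced for the two-component Camassa--Holm system in \cite{GHR15} and treated for \eqref{HS} in \cite{GN}. For uniqueness, see \cite{GL}.

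Metrics in which the flow is Lipschitz continuous were found in \cite{BC} for $\alpha=1$ and in \cite{BHR,N,CGH} for $\alpha=0$. The one in \cite{CGH} has a Lipschitz constant that is quadratic in time. For general $\alpha$, a time-dependent family of metrics appears in \cite{GN}. Grunert and Tandy \cite{GT} then constructed a single metric $d_M$ on the pairs $\hY=(u,\mu)$ with $\mu(\R)\le M$, and proved in \cite[Theorem 4.4]{GT} that
\[
 d_M(\hY_A(t),\hY_B(t))\le e^{\frac32t}\,d_M(\hY_A(0),\hY_B(0)).
\]
Their sequel \cite{GT2} follows a similar plan, with another metric, for $\alpha$ depending on $x$.

We reprove this theorem, including the fact that $d_M$ is a metric, and obtain the factor $(1+t/2)^3$. Two observations shorten the argument.

The first is that the characteristics $y$, the velocity $U$ and the cumulative energy $V$ trace a curve in $\R^3$ which encodes exactly the pair $(u,\mu)$. The curve depends neither on the labelling of the characteristics nor on the auxiliary measure $\nu$ that records past energy. The Hausdorff distance between two such curves therefore passes unchanged through all the infima that define $d_M$, and bounds $d_M$ from below. In \cite{GT}, positivity of $d_M$ takes two lemmas (3.5 and 4.3). These estimate the relabelling functions, then recover $u$ by a H\"older estimate and $\mu$ by test functions, using the bound $M$ both times. None of these steps is needed here, and $M=\infty$ is allowed. The curve also shows at once that the flow commutes with relabelling and that $(u,\mu)(t)$ does not depend on $\nu$. The latter fact is implicit in the statement of the theorem and was proved in \cite[Section 2]{GT2}.

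The second is that $y_\xi$ is the square of a piecewise linear function of time, so that direct integration can replace both Gr\"onwall arguments of \cite{GT}. We also never need the triangle inequality for the Lagrangian distance $d$, which is proved there by a case analysis.

The metric is that of \cite{GT}, and we keep two ideas from that paper: the density $G_{12}$ decreases in time, and relabelling is controlled by a change of variables (compare \cite{N,GHR13}). Square roots of Jacobians are a familiar tool for \eqref{HS}, see \cite{Le}, and explicit $\alpha$-dissipative characteristics are used in \cite{GL}. Comparing completed graphs in the Hausdorff distance is a classical idea \cite{Se}, closely related to the L\'evy metric.

Section~\ref{sec:var} introduces the coordinates and the curve. Section~\ref{sec:lag} contains the Lagrangian estimate, and Section~\ref{sec:eul} the main theorem. Appendix~\ref{app} verifies the standard properties of the coordinates, which \cite{GT} quotes from the literature.

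\section{Eulerian and Lagrangian variables}\label{sec:var}

Fix $\alpha\in[0,1]$. Let $E_2$ consist of the functions $f$ with $f'\in L^2(\R)$ such that $f-c_-\in L^2(-\infty,0)$ and $f-c_+\in L^2(0,\infty)$ for some constants $c_\pm$. Let $E_1$ be the subspace where $c_-=0$. A finite positive Radon measure $\mu$ has \emph{$L^2$ tails} if $x\mapsto\mu((-\infty,x))$ lies in $L^2(-\infty,0)$ and $x\mapsto\mu([x,\infty))$ lies in $L^2(0,\infty)$.

\begin{defn}[Eulerian coordinates]\label{def:D}
The set $\mD$ consists of the triples $Y=(u,\mu,\nu)$ such that
\begin{itemize}
\item $u\in E_2$, and $\mu\le\nu$ are finite positive Radon measures with $L^2$ tails;
\item $\mu_{ac}=u_x^2\,dx$;
\item if $\alpha=1$, then $\mu=\nu_{ac}$;
\item if $\alpha<1$, then $\frac{d\mu}{d\nu}\in\{1-\alpha,1\}$, and $\frac{d\mu}{d\nu}=1$ a.e.\ on $\{u_x<0\}$.
\end{itemize}
For $\hY=(u,\mu)$ put $\mV(\hY)=\{\nu\mid(u,\mu,\nu)\in\mD\}$. For $M\in[0,\infty]$, the set $\mD_{0,M}$ consists of the pairs $\hY$ with $\mV(\hY)\neq\emptyset$ and $\mu(\R)\le M$.
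\end{defn}

\begin{defn}[Lagrangian coordinates]\label{def:F}
The set $\mF$ consists of all $X=(y,U,H,V)$ with $y-\id,U,H,V\in W^{1,\infty}(\R)$, $y_\xi-1\in L^2(\R)$, $U\in E_2$ and $H,V\in E_1$, such that almost everywhere
\begin{itemize}
\item $y_\xi\ge0$, $0\le V_\xi\le H_\xi$, and $y_\xi+H_\xi\ge c$ for some constant $c>0$;
\item $y_\xi V_\xi=U_\xi^2$;
\item if $\alpha=1$, then $V_\xi=\one_{\{y_\xi>0\}}H_\xi$;
\item if $\alpha<1$, then $V_\xi=\kappa H_\xi$, where $\kappa(\xi)\in\{1-\alpha,1\}$ and $\kappa=1$ on $\{U_\xi<0\}$.
\end{itemize}
We write $\mF_0=\{X\in\mF\mid y+H=\id\}$.
\end{defn}

\begin{note}
These are the sets of \cite{GT}, with two clarifications about decay. As in \cite{GT2}, we spell out the tail conditions on $\nu$ and on $\mD_{0,M}$, without which $d_M$ is not defined. We also ask for $y_\xi-1\in L^2$ instead of $y-\id\in E_2$, so that $\mF$ is closed under relabelling. This changes neither $\mF_0$, where $y-\id=-H$, nor $d_M$.
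\end{note}

For $X\in\mF$, the time remaining until wave breaking is
\begin{equation}\label{sigma}
 \sigma=\begin{cases}-2y_\xi/U_\xi,&U_\xi<0,\\ \infty,&U_\xi\ge0.\end{cases}
\end{equation}
It is positive, because $U_\xi\ne0$ forces $y_\xi>0$. The flow $S_tX=X(t)$, $t\ge0$, is given by $X(0)=X$ and
\begin{equation}\label{sys}
\begin{gathered}
 y_t=U,\qquad U_t=\tfrac12V-\tfrac14V_\infty,\qquad H_t=0,\\
 V(\xi,t)=\int_{-\infty}^\xi\big(1-\alpha\one_{\{\sigma\le t\}}(\eta)\big)V_\xi(\eta,0)\,d\eta,
\end{gathered}
\end{equation}
where $V_\infty(t)=\lim_{\xi\to\infty}V(\xi,t)$. Since $V(t)$ is prescribed by the data, the system is solved by integrating twice in time. From now on, a quantity without a time argument is taken at $t=0$.

\begin{defn}[Changes of coordinates]\label{def:L}
For $Y=(u,\mu,\nu)\in\mD$, define $L(Y)=(y,U,H,V)$ by
\begin{gather*}
 y(\xi)=\sup\{x\mid x+\nu((-\infty,x))<\xi\},\qquad U=u\circ y,\qquad H=\id-y,\\
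 V(\xi)=\int_{-\infty}^\xi\frac{d\mu}{d\nu}(y(\eta))H_\xi(\eta)\,d\eta .
\end{gather*}
For $X\in\mF$, define $P(X)=(u,\mu,\nu)$ by
\[
 u\circ y=U,\qquad \mu=y_\#(V_\xi\,d\xi),\qquad \nu=y_\#(H_\xi\,d\xi),
\]
where $y_\#$ denotes the push forward. (This map is called $M$ in \cite{GT}.)
\end{defn}

\begin{defn}[Relabelling]
Let $\mG$ be the group of homeomorphisms $f$ of $\R$ with $f-\id,\,f^{-1}-\id\in W^{1,\infty}(\R)$ and $f_\xi-1\in L^2(\R)$. It acts on $\mF$ by composition, $X\bullet f=X\circ f$. For $X\in\mF$ we have $y+H\in\mG$, and we set $\Pi X=X\bullet(y+H)^{-1}\in\mF_0$.
\end{defn}

As in \cite{GN,GT,GT2}, the \emph{$\alpha$-dissipative solution} with data $Y\in\mD$ is
\[
 T_tY=PS_tL(Y).
\]
The next proposition collects the standard facts behind this construction \cite{HR,N,GN}. None of them compares two solutions. Since the definitions vary slightly between papers, a proof is given in Appendix~\ref{app}.

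\begin{prop}\label{prop:std}
\leavevmode
\begin{enumerate}
\item[(a)] For $X\in\mF$, the function $u$ in $P(X)$ is well defined and locally absolutely continuous, and $u_x\circ y=U_\xi/y_\xi$ a.e.\ on $\{y_\xi>0\}$.
\item[(b)] $L(\mD)\subset\mF_0$ and $PL=\id$.
\item[(c)] $S_t(\mF)\subset\mF$.
\item[(d)] $T_t(\mD)\subset\mD$ and $LT_t=\Pi S_tL$.
\end{enumerate}
\end{prop}

We now come to the curve. For $X\in\mF$, put
\[
 \gamma_X=(y,U,V)\colon\R\to\R^3,\qquad \Gamma(X)=\gamma_X(\R).
\]
The set $\Gamma(X)$ is closed, because $\gamma_X$ is continuous and $y-\id$ is bounded. Clearly $\Gamma(X\bullet f)=\Gamma(X)$.

\begin{exmp}
Let $0<\alpha<1$, $u=0$ and $\mu=\delta_0$. Both $\delta_0$ and $\delta_0/(1-\alpha)$ belong to $\mV(u,\mu)$. The corresponding elements of $\mF_0$ are not relabellings of each other, since their values of $H(\infty)$ differ. Yet they trace the same curve: two half-lines joined by the segment from $(0,0,0)$ to $(0,0,1)$.
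\end{exmp}

\begin{lem}\label{lem:curve}
Let $X\in\mF$ and $P(X)=(u,\mu,\nu)$.
\begin{enumerate}
\item[(a)] The set $\Gamma(X)$ equals
\[
 \Gamma(u,\mu)\coloneqq\big\{(x,u(x),v)\mid x\in\R,\ \mu((-\infty,x))\le v\le\mu((-\infty,x])\big\}.
\]
In particular, $\Gamma(X)$ and $(u,\mu)$ determine each other.
\item[(b)] There are maps $\Phi_t\colon\R^3\to\R^3$, depending only on $(u,\mu)$, such that $\gamma_{S_tX}=\Phi_t\circ\gamma_X$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For each $x$, the set $y^{-1}(x)$ is a nonempty compact interval. On it $U=u(x)$, while $V$ increases continuously from $\mu((-\infty,x))$ to $\mu((-\infty,x])$.

(b) Put $m_t(x)=\int_{-\infty}^xu_x^2\,\one_{\{tu_x\le-2\}}\,dz$. By Proposition~\ref{prop:std}(a), the substitution $z=y(\eta)$ gives $m_t(y(\xi))=\int_{-\infty}^\xi\one_{\{\sigma\le t\}}V_\xi\,d\eta$. Hence
\[
 V(\xi,t)=V(\xi)-\alpha m_t(y(\xi)),\qquad V_\infty(t)=\mu(\R)-\alpha m_t(\infty).
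\]
Both are functions of $t$ and $\gamma_X(\xi)$ that depend only on $(u,\mu)$. Integrating \eqref{sys} in time shows the same for $U(\xi,t)$ and $y(\xi,t)$.
\end{proof}

\begin{cor}\label{cor:flow}
We have $S_t(X\bullet f)=(S_tX)\bullet f$ for $X\in\mF$ and $f\in\mG$. Moreover, for $\hY=(u,\mu)\in\mD_{0,M}$, the first two components $\hY(t)$ of $T_t(u,\mu,\nu)$ are the same for all $\nu\in\mV(\hY)$, and $\hY(t)\in\mD_{0,M}$.
\end{cor}

\begin{proof}
Since $X$ and $X\bullet f$ have the same curve, they have the same $\Phi_t$. As $H$ is constant in time, the first claim follows. The pair $\hY(t)$ is determined by its curve $\Phi_t(\Gamma(\hY))$, which does not involve $\nu$. Finally, $T_t(\mD)\subset\mD$ and $V_\infty(t)\le V_\infty$.
\end{proof}

\section{Stability in Lagrangian coordinates}\label{sec:lag}

Throughout, $t\ge0$ and
\[
 \lambda=1+\tfrac t2 .
\]
We begin by solving for the derivatives. Let $\sigma(t)$ denote the quantity \eqref{sigma} for $S_tX$.

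\begin{lem}\label{lem:sq}
For $X\in\mF$, almost everywhere,
\begin{gather}
 \sigma(t)=\sigma-t\ \text{ if }t<\sigma,\qquad \sigma(t)=\infty\ \text{ if }t\ge\sigma,\label{clock}\\
 y_\xi+H_\xi\le\lambda^2\big(y_\xi(t)+H_\xi\big).\label{jac}
\end{gather}
\end{lem}

\begin{proof}
Write $(y_\xi,U_\xi,V_\xi)=(a^2,ab,b^2)$ with $a\ge0$, and with $b<0$ exactly when $U_\xi<0$. Put
\[
 b(t)=\big(1-\alpha\one_{\{\sigma\le t\}}\big)^{1/2}\,b,\qquad a(t)=a+\frac12\int_0^tb(s)\,ds .
\]
If $b<0$, then $\sigma=-2a/b$, so $a(t)$ vanishes at the only time when $b(t)$ can jump. Thus $a(t)b(t)$ is always continuous, with derivative $\frac12b(t)^2=\frac12V_\xi(t)$, and $a(t)^2$ has derivative $a(t)b(t)$. Comparison with the $\xi$-derivative of \eqref{sys} gives
\begin{equation}\label{squares}
 (y_\xi,U_\xi,V_\xi)(t)=\big(a(t)^2,\ a(t)b(t),\ b(t)^2\big).
\end{equation}
If $b\ge0$, then $U_\xi(t)\ge0$ for all $t$. If $b<0$, then $a(t)=\frac12b(t)(t-\sigma)$. In both cases \eqref{clock} follows. Finally, $|a-a(t)|\le\frac t2\sqrt{H_\xi}$, so the triangle inequality in $\R^2$ yields
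\[
 \sqrt{a^2+H_\xi}\le\sqrt{a(t)^2+H_\xi}+\tfrac t2\sqrt{H_\xi}\le\lambda\sqrt{a(t)^2+H_\xi}.\qedhere
\]
\end{proof}

\begin{defn}[The distances $d$ and $J$ of \cite{GT}]
For $X_1,X_2\in\mF$, write $\delta y=y_1-y_2$, and similarly for the other components. Put
\[
 G_{12}=\begin{cases}|\delta V_\xi|,&\sigma_1=\sigma_2,\\ \max(V_{1,\xi},V_{2,\xi}),&\sigma_1\ne\sigma_2,\end{cases}
\]
and
\begin{align*}
 d(X_1,X_2)&=\|\delta y\|_\infty+\|\delta U\|_\infty+\|G_{12}\|_1+\|\delta H\|_\infty\\
 &\quad+\|\delta y_\xi\|_2+\|\delta U_\xi\|_2+\|G_{12}\|_2,\\
 J(X_1,X_2)&=\inf_{g\in\mG}d(X_1,X_2\bullet g)+\inf_{g\in\mG}d(X_1\bullet g,X_2).
\end{align*}
\end{defn}

The set $\{\sigma_1=\sigma_2\}$ is the set $\Omega_{12}$ of \cite{GT}: on it, either both $U_{i,\xi}$ are nonnegative, or the two particles break at the same future time. Both $d$ and $J$ are finite and symmetric, and vanish on the diagonal. Note also that $|\delta V_\xi|\le G_{12}$.

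\begin{thm}\label{thm:lag}
We have
\begin{align}
 d(S_tX_1,S_tX_2)&\le\lambda^2\,d(X_1,X_2)&&\text{for }X_1,X_2\in\mF,\label{dest}\\
 J(\Pi S_tX_1,\Pi S_tX_2)&\le\lambda^3J(X_1,X_2)&&\text{for }X_1,X_2\in\mF_0.\label{Jest}
\end{align}
\end{thm}

\begin{proof}
For $s\ge0$ we have $G_{12}(s)\le G_{12}$. Indeed, where $\sigma_1=\sigma_2$, this equality persists by \eqref{clock}, and both $V_{i,\xi}$ are multiplied by the same factor in $[0,1]$. Elsewhere, $G_{12}(s)\le\max_iV_{i,\xi}(s)\le\max_iV_{i,\xi}=G_{12}$. Hence \eqref{sys} gives
\[
 |\delta U_t(s)|=\frac14\Big|\int_{-\infty}^\xi\delta V_\xi(s)\,d\eta-\int_\xi^\infty\delta V_\xi(s)\,d\eta\Big|\le\frac14\|G_{12}\|_1,
 \qquad|\delta U_{\xi t}(s)|\le\frac12G_{12}.
\]
Let $(p,q,r)$ be either $(\|\delta y\|_\infty,\|\delta U\|_\infty,\|G_{12}\|_1)$ or $(\|\delta y_\xi\|_2,\|\delta U_\xi\|_2,\|G_{12}\|_2)$. Integrating in time, we obtain
\[
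 r(t)\le r,\qquad q(t)\le q+\tfrac t2r,\qquad p(t)\le p+tq+\tfrac{t^2}4r .
\]
The sum of the right-hand sides is at most $\lambda^2(p+q+r)$. Since $\delta H$ is constant in time, this proves \eqref{dest}.

Now let $X_1,X_2\in\mF_0$, and put $f_i=(y_i(t)+H_i)^{-1}$ and $Z_i=(S_tX_i)\bullet f_i=\Pi S_tX_i$. By \eqref{jac}, $f_{1,\xi}\le\lambda^2$. Relabelling both arguments of $d$ by $f_1$ increases $d$ at most by the factor $\lambda$. Indeed, the supremum norms do not change, and each of the densities $w=\delta y_\xi,\ \delta U_\xi,\ G_{12}$ becomes $(w\circ f_1)f_{1,\xi}$, because $\sigma_i$ becomes $\sigma_i\circ f_1$. This preserves $\|w\|_1$ and multiplies $\|w\|_2$ by at most $\lambda$. For $g\in\mG$, Corollary~\ref{cor:flow} and \eqref{dest} therefore give
\begin{align*}
 d\big(Z_1,Z_2\bullet(f_2^{-1}\circ g\circ f_1)\big)&=d\big((S_tX_1)\bullet f_1,\ (S_t(X_2\bullet g))\bullet f_1\big)\\
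 &\le\lambda^3d(X_1,X_2\bullet g).
\end{align*}
Take the infimum over $g$, and add the same inequality with the indices exchanged.
\end{proof}

\section{The metric in Eulerian variables and Lipschitz stability}\label{sec:eul}

Let $c\ge0$ be a symmetric function of two variables on a set, vanishing on the diagonal. Define
\[
 c^*(z,w)=\inf\Big\{\sum_{n=1}^Nc(z_{n-1},z_n)\ \Big|\ N\ge1,\ z_0=z,\ z_N=w\Big\},
\]
where the $z_n$ range over that set. Concatenating chains shows that $c^*$ is a pseudometric. Summing along a chain shows the following.
\begin{enumerate}
\item[(C1)] If $\rho\le c$ and $\rho$ satisfies the triangle inequality, then $\rho\le c^*$.
\item[(C2)] If $\phi$ maps the set to itself and $c(\phi z,\phi w)\le Kc(z,w)$ for all $z,w$, then $c^*(\phi z,\phi w)\le Kc^*(z,w)$ for all $z,w$.
\end{enumerate}

\begin{defn}[The metric $d_M$ of \cite{GT}]
Put $d_\mF=J^*$ on $\mF_0$, and $d_\mD(Y_1,Y_2)=d_\mF(LY_1,LY_2)$ on $\mD$. On $\mD_{0,M}$, put
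\[
 J_\mD(\hY_1,\hY_2)=\inf_{\nu_i\in\mV(\hY_i)}d_\mD\big((\hY_1,\nu_1),(\hY_2,\nu_2)\big),\qquad d_M=J_\mD^*.
\]
\end{defn}

Let $h$ be the Hausdorff distance between nonempty closed subsets of $\R^3$, with respect to the $\ell^1$ norm. It satisfies the triangle inequality and vanishes only for equal sets.

\begin{lem}\label{lem:metric}
For $\hY_A,\hY_B\in\mD_{0,M}$,
\[
 2h\big(\Gamma(\hY_A),\Gamma(\hY_B)\big)\le d_M(\hY_A,\hY_B).
\]
In particular, $d_M$ is a metric.
\end{lem}

\begin{proof}
For $X_1,X_2\in\mF$ we have $\|\delta V\|_\infty\le\|\delta V_\xi\|_1\le\|G_{12}\|_1$. Pairing points with the same label gives
\[
 h(\Gamma(X_1),\Gamma(X_2))\le\|\delta y\|_\infty+\|\delta U\|_\infty+\|\delta V\|_\infty\le d(X_1,X_2).
\]
The left-hand side is unchanged when either $X_i$ is relabelled. So $2h\le J$, and $2h\le d_\mF$ by (C1). Since $\Gamma(L(\hY,\nu))=\Gamma(\hY)$ for every $\nu\in\mV(\hY)$, we get $2h\le J_\mD$, and $2h\le d_M$ by (C1). Finally, $\Gamma(\hY)$ determines $\hY$.
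\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\alpha\in[0,1]$ and $M\in[0,\infty]$. Then $d_M$ is a metric on $\mD_{0,M}$. If $\hY_A(t)$ and $\hY_B(t)$ are the $\alpha$-dissipative solutions of \eqref{HS} with data $\hY_A(0),\hY_B(0)\in\mD_{0,M}$, then for all $t\ge0$,
\begin{align*}
 d_M(\hY_A(t),\hY_B(t))&\le\Big(1+\frac t2\Big)^3d_M(\hY_A(0),\hY_B(0))\\
 &\le e^{\frac32t}\,d_M(\hY_A(0),\hY_B(0)).
\end{align*}
\end{thm}

\begin{proof}
The first claim is Lemma~\ref{lem:metric}. By \eqref{Jest} and (C2), the map $\Pi S_t$ is $\lambda^3$-Lipschitz for $d_\mF$. Since $LT_t=\Pi S_tL$, the map $T_t$ is $\lambda^3$-Lipschitz for $d_\mD$.

Let $\hY_1,\hY_2\in\mD_{0,M}$ and $\nu_i\in\mV(\hY_i)$. By Corollary~\ref{cor:flow}, $T_t(\hY_i,\nu_i)=(\hY_i(t),\nu_i(t))\in\mD$, where $\hY_i(t)\in\mD_{0,M}$ does not depend on $\nu_i$. Hence
\[
 J_\mD(\hY_1(t),\hY_2(t))\le d_\mD\big(T_t(\hY_1,\nu_1),T_t(\hY_2,\nu_2)\big)\le\lambda^3d_\mD\big((\hY_1,\nu_1),(\hY_2,\nu_2)\big).
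\]
Take the infimum over $\nu_1,\nu_2$ and apply (C2) to the map $\hY\mapsto\hY(t)$. The last inequality of the theorem is $1+t/2\le e^{t/2}$.
\end{proof}

\begin{rem}
The proof also recovers the stability estimates for $d$, $d_\mF$ and $d_\mD$ in \cite[Theorems 3.2 and 3.7, Corollary 4.1]{GT}, with polynomial constants. That $d_\mF$ and $d_\mD$ are metrics follows as in Lemma~\ref{lem:metric}, using the curve $(y,U,H,V)(\R)\subset\R^4$. This curve determines $X\in\mF_0$, because $\xi=y+H$.
\end{rem}

\appendix
\section{Properties of the coordinates}\label{app}

We prove Proposition~\ref{prop:std}. Lemma~\ref{lem:sq} and its proof are a pointwise computation that does not rely on the proposition, so we may use them.

Let $y$ be nondecreasing and Lipschitz, with $y-\id$ bounded, and let $R$ be the set where $y$ has a positive derivative. Each $\xi\in R$ is the only preimage of $y(\xi)$, and $y_\#(y_\xi\,d\xi)=dx$. Hence $y(R)$ has full measure and is disjoint from $y(R^c)$. For locally integrable $w$, it follows that $y_\#(\one_{R^c}w\,d\xi)$ is singular and that
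\begin{equation}\label{push}
 y_\#(\one_Rw\,d\xi)=\bar w\,dx,\qquad\text{where }\bar w\circ y=w/y_\xi\text{ on }R.
\end{equation}

\emph{Proof of} (a). Apply \eqref{push} to $w=U_\xi$, which vanishes a.e.\ off $R$. This gives $U(\xi_2)-U(\xi_1)=\int_{y(\xi_1)}^{y(\xi_2)}\bar w\,dx$, which proves (a). Taking $w=V_\xi$ shows in addition that $\mu_{ac}=u_x^2\,dx$.

\emph{Proof of} (b). Let $X=L(u,\mu,\nu)$. The definition of $y$ is equivalent to
\begin{equation}\label{sand}
 \nu((-\infty,y(\xi)))\le\xi-y(\xi)\le\nu((-\infty,y(\xi)])\qquad\text{for all }\xi.
\end{equation}
Thus $y$ and $H$ are nondecreasing and $1$-Lipschitz, $H$ is bounded, and $y_\#d\xi=dx+\nu$. Consequently $y_\#(H_\xi\,d\xi)=\nu$ and $y_\#(V_\xi\,d\xi)=\mu$, that is, $PL=\id$.

The chain rule gives $U_\xi=(u_x\circ y)y_\xi$, read as $0$ off $R$. By \eqref{push}, $V_\xi=(u_x^2\circ y)y_\xi$ on $R$. Hence $U_\xi^2=y_\xi V_\xi\le V_\xi\le H_\xi\le1$, so $U_\xi$, $V_\xi$ and $H_\xi=1-y_\xi$ lie in $L^2\cap L^\infty$. The conditions involving $\alpha$ hold because $V_\xi=(\frac{d\mu}{d\nu}\circ y)H_\xi$, where $\frac{d\mu}{d\nu}=\one_{y(R)}$ if $\alpha=1$.

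Finally, the conditions at infinity on $(u,\mu,\nu)$ and on $(U,V,H)$ are equivalent. For $u$, this is because $y_\#d\xi=dx+\nu$ with $\nu$ finite, so a bounded function $\varphi$ is in $L^2$ if and only if $\varphi\circ y$ is. For the measures, it is because $\nu((-\infty,\xi-C))\le H(\xi)\le\nu((-\infty,\xi+C))$ whenever $C>\|y-\id\|_\infty$, and likewise for $\mu$ and $V$.

\emph{Proof of} (c). Since $0\le V_\xi(s)\le V_\xi$, the derivative and both tails of $V(s)$ are dominated by those of $V$, uniformly in $s$. Integration in time gives the required regularity and decay of $S_tX$. The first two items of Definition~\ref{def:F} follow from \eqref{jac} and \eqref{squares}. For the last two, we use \eqref{squares} again. Where $\sigma\le t$, we have $V_\xi(t)=(1-\alpha)H_\xi$ and $U_\xi(t)\ge0$, and also $y_\xi(t)=0$ if $\alpha=1$. Where $\sigma>t$, the value of $V_\xi$ is unchanged, and $U_\xi(t)<0$ only if $U_\xi<0$. If $\alpha=1$, then on this set $y_\xi(t)>0$ exactly when $y_\xi>0$.

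\emph{Proof of} (d). The case $t=0$ is (b), so let $t>0$. We claim that $V_\xi(t)=(1-\alpha)H_\xi$ a.e.\ on $\{y_\xi(t)=0\}$. For $\alpha=1$ this is part of (c). For $\alpha<1$ we have $(a,b)\ne(0,0)$ in \eqref{squares}, so $a(t)=0$ forces $t=\sigma$, and the claim follows.

Now let $X=(y,U,H,V)=\Pi S_tLY$, where $Y\in\mD$. A change of variables shows that $P(X)=T_tY$; call this triple $(u,\mu,\nu)$. The claim is preserved by relabelling, so $V_\xi=(1-\alpha)H_\xi$ a.e.\ off $R$. Since $y$ is injective on $R$ and $y(R)\cap y(R^c)=\emptyset$, we can write $V_\xi=(k\circ y)H_\xi$, with $k$ taking values in $\{1-\alpha,1\}$. Then $k=\frac{d\mu}{d\nu}$, and the conditions involving $\alpha$ in Definition~\ref{def:F} become those in Definition~\ref{def:D}. Moreover, $y+H=\id$ gives $y_\#d\xi=dx+\nu$ and \eqref{sand}. By the proof of (a) and the last paragraph of the proof of (b), $P(X)\in\mD$. By \eqref{sand} and the formula for $k$, $LP(X)=X$. \qed

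\end{document}
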